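# Hairpin D-branes in $N=2$ Sigma Models with U($n$) Isometry

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study A-type D-branes in $N=2$ sigma models on $\mathbf C^n$ with U($n$) isometry, including the effect of the dilaton. For every $n\ge2$ and every U($n$)-invariant Kähler metric, we construct smooth calibrated branes diffeomorphic to $\mathbf R^n$ that turn around at any given radius. They generalize the hairpin D1-branes of the 2-dim black hole. For a class of metrics containing the Kiritsis–Kounnas–Lüst background and that of the Hori–Kapustin linear sigma model, we prove a sharp lower bound on the asymptotic mass of all calibrated A-branes. The hairpins saturate it. In 4-dim target space the asymptotic mass is quantized, and we classify the lightest branes completely.

## 1 Introduction

D-branes on curved backgrounds are best understood when the bulk theory is a solvable coset. The standard noncompact example is the 2-dim black hole, whose D1-branes are the curves $\sinh r\sin\theta=c$ on the cigar [1, 2]. For $c\neq0$ they come in from infinity and turn back before reaching the tip, like the hairpin brane of Ref. [3].

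The cigar is the first member of a family of $2n$-dim backgrounds with U($n$) isometry [4], known in geometry as Cao's steady solitons [5]. Hori and Kapustin proposed a linear sigma model flowing to them and related the case $n=2$ to wrapped NS5-branes [6].

Nakayama and Sugiyama [7] derived classical supersymmetric boundary conditions in these models. Their A-branes are the tori $|z_i|=\mathrm{const}$ and the real slices $\arg z_i=\mathrm{const}$ through the tip. They argued that the dilaton makes the tori shrink and that the noncompact branes of the cigar should have counterparts. Su [8] later studied the brane equation with dilaton on steady solitons and proved that it has no compact Lagrangian solutions.

Some noncompact solutions follow from symmetry: cones, torus-invariant cycles and SO($n$)-invariant necks [9, 10, 11]. As far as we know, the analogue of the generic D1-brane has not been constructed for any $n\geq2$. It requires the global solution of a nonlinear partial differential equation.

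In this paper we construct these branes for all $n$. We show that no A-brane is asymptotically lighter, and that for $n=2$ the only other branes as light are planes through the tip. We use the reduction of SO($n-1$)-invariant cycles to surfaces, which Bryant studied locally in flat space [12]. Deforming the metric while keeping topological control of the solution is an idea of Gromov [13], and Joyce analyzed a related singular reduction [14].

The paper is organized as follows. In section 2 we state the results. In section 3 we prove the mass bound. Section 4 reduces the problem to two dimensions, and section 5 gives a priori estimates for metrics with a flat end. In section 6 we construct the hairpins for general metrics. Section 7 treats $n=2$, and section 8 contains conclusions. The analysis on a flat end is given in an appendix.

## 2 Nonlinear Sigma Model and A-type Branes

Let $\rho=|z|$ and let $K(\rho^2)$ be a smooth Kähler potential on $\mathbf C^n$. Primes denote derivatives in $\rho^2$. We set
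$$
\omega=d\left(\tfrac12K'\,\mathrm{Im}\,z^\dagger dz\right),\quad \Omega=dz_1\wedge\dots\wedge dz_n,\quad Y=\rho^2K',\quad \varepsilon^2=\frac{d\log Y}{d\log\rho^2}.
$$
Let $g_0$ be the Euclidean metric. The Kähler metric $g$ equals $\varepsilon^2K'g_0$ along the line $\mathbf Cz$ and $K'g_0$ orthogonally to it. We define $\Phi$ by $e^{2\Phi}=\det g_{i\bar j}=K'^{\,n}\varepsilon^2$.

Two metrics are of particular interest. The conformal background [4, 6] has $\rho^{2n}\propto\int_0^Yt^{n-1}e^{2nt/k}dt$. There $\Phi=-nY/k+\mathrm{const}$ is the dilaton, and
$$
\varepsilon^2=n\int_0^1s^{n-1}e^{-2nY(1-s)/k}\,ds .
$$
The classical metric of the linear sigma model [6] has $\varepsilon^2=(1+2Y/k)^{-1}$. Both satisfy the following condition.

> **(H)** $Y\to\infty$ as $\rho\to\infty$, and for large $\rho$ the function $\varepsilon$ is nonincreasing and at most $1$.

A-type supersymmetry with a flat gauge field requires a Lagrangian submanifold $L$ [15]. At leading order in $\alpha'$, it must also be stationary for the Dirac–Born–Infeld mass $\int e^{-\Phi}d\mathrm{vol}_g$. On a Lagrangian, $\Omega$ equals $e^{-\Phi}d\mathrm{vol}_g$ times a phase, and stationarity means that this phase is locally constant [8, 9]. A U(1) rotation sets it to zero.

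We therefore call a nonempty, properly immersed $n$-manifold without boundary an *A-brane* if
$$
\omega|_L=0,\qquad \mathrm{Im}\,\Omega|_L=0. \tag{1}
$$
We orient it so that $dM:=\mathrm{Re}\,\Omega|_L=e^{-\Phi}d\mathrm{vol}_g$. It is then calibrated by $\mathrm{Re}\,\Omega$ for the metric $e^{-2\Phi/n}g$.

Let $M(R)$ be its mass in $\{\rho\le R\}$, and let $b_n$ be the volume of the unit $n$-ball. The *density* of $L$ is
$$
D(L)=\lim_{R\to\infty}\frac{M(R)}{b_nR^n}\in(0,\infty].
$$
We show in section 3 that the limit exists. The plane $\mathbf R^n$ has $D=1$.

For $n=1$ the solutions of (1) are the lines $\mathrm{Im}\,z=c$, which are the D1-branes of the cigar. For $n\ge2$ the obvious guess is $\mathbf R^n+p_c$ with $p_c=(ic,0,\dots,0)$. It fails, because $\omega$ restricts to $-\frac c2K''\,d\rho^2\wedge d\,\mathrm{Re}\,z_1$.

From now on $n\geq2$ and $m=n-1$. Let $G$ be generated by O($m$), acting on $(z_2,\dots,z_n)$, and by $\kappa(z)=(-\bar z_1,\bar z_2,\dots,\bar z_n)$. This group preserves the equations (1) and the plane $\mathbf R^n$.

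**Theorem 1.** *For every U($n$)-invariant Kähler metric on $\mathbf C^n$ and every $c>0$, there is an A-brane $L_c$ with the following properties.*

1. *It is the image of a proper $G$-equivariant embedding of $\mathbf R^n$.*
2. *It contains $p_c$, has tangent plane $\mathbf R^n$ there, and lies in $\{\rho\ge c\}$.*
3. *$M(R)\le b_nR^n$ for all $R$.*
4. *Its points have the form $(w,\zeta v)$, with $w\ne0$ and $v$ a unit vector in $\mathbf R^m$. When $\zeta\neq0$,*
$$
|\arg\zeta|\le\frac{\pi}{2n},\qquad \mathrm{Im}(w\bar\zeta)\ge0,\qquad \rho^n\sin\arg(w\zeta^{m})\ge c^n. \tag{2}
$$

We call a brane with these properties a *hairpin* with turning point $p_c$. The last inequality in (2) takes the place of the equation $\sinh r\sin\theta=c$.

**Theorem 2.** *Assume* (H). *If $D(L)<\infty$, then for some sequence $R_j\to\infty$ the currents $R_j^{-1}L$ converge on $\mathbf C^n\setminus0$ to a special Lagrangian cone of flat space with density $D(L)$. Hence every A-brane satisfies $D(L)\ge1$. A hairpin has $D=1$, and its cone is $\mathbf R^n$.*

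**Theorem 3.** *Assume* (H) *and $n=2$. Every finite density is an integer. Two A-branes of finite densities $d,d'$ with no common open piece meet in at most $dd'$ points, counted with multiplicity. The hairpin $L_c$ is unique. The A-branes with $D=1$ are exactly the SU(2) images of $\mathbf R^2$ and of the $L_c$.*

We use the basic theory of integral currents [16]. In particular we use Allard's theorem in the following form. Suppose that minimal submanifolds, for smoothly converging metrics, converge together with their mass measures. If the limit has a plane of multiplicity one as a tangent cone at $p$, then near $p$ the limit is smooth and the convergence is smooth and one-sheeted.

## 3 Mass Bound

Let $\Delta_\Phi=e^{\Phi}\,\mathrm{div}\,e^{-\Phi}\nabla$ on an A-brane $L$. If $U$ is tangent to $L$, then $\iota_{JU}\mathrm{Re}\,\Omega=-\iota_U\mathrm{Im}\,\Omega$ vanishes on $L$. So $\iota_X\mathrm{Re}\,\Omega|_L$ depends only on the tangential part of a vector field $X$.

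For a Hermitian matrix $A$, the function $K'z^\dagger Az$ is a moment map. Its gradient is the linear field $X=2Az$, and $\mathcal L_X\Omega=2(\mathrm{tr}A)\,\Omega$. Restricting this relation to $L$ gives
$$
\Delta_\Phi\left(K'z^\dagger Az\right)=2\,\mathrm{tr}A. \tag{3}
$$
In flat space this identity is well known (see Ref. [17]).

Next let $E=\rho\,\partial_\rho$ and $\delta=|E^\perp|_g/|E|_g$. Since $d\log\rho=g(E,\cdot)/|E|_g^2$, we have on $L$
$$
d\left(\rho^{-n}\iota_E\mathrm{Re}\,\Omega\right)=n\rho^{-n}\delta^2\,dM .
$$
By Stokes' theorem, the integral of $\iota_E\mathrm{Re}\,\Omega$ over $L\cap\{\rho=R\}$ is $nM(R)$. We obtain the exact monotonicity formula
$$
\frac{M(R_2)}{R_2^n}-\frac{M(R_1)}{R_1^n}=\int_{R_1<\rho\le R_2}\rho^{-n}\delta^2\,dM. \tag{4}
$$
In particular $D(L)$ exists and is positive.

We cannot yet take a scaling limit, because $\varepsilon\to0$ in our examples and $dM$ does not control the Euclidean volume. Put $e=E/|E|_g$. Then
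$$
K'g_0=g+(\varepsilon^{-2}-1)\left(g(e,\cdot)^2+g(Je,\cdot)^2\right).
$$
The tangential part of $e$ has length at most $1$, and that of $Je$ has length $\delta$. Where $\varepsilon\le1$, the determinant of $K'g_0|_L$ relative to $g|_L$ is therefore at most $\varepsilon^{-2}(1+\delta^2/\varepsilon^2)$. Since $\mathrm{Re}\,\Omega$ is also a calibration for $g_0$, we find
$$
dM\le d\mathrm{vol}_0\le\left(1+\delta^2/\varepsilon^2\right)dM,\qquad |E^\perp|_0\le\delta\rho. \tag{5}
$$

Now assume (H) and $D(L)<\infty$. Fix $\Lambda>1$ and consider the shells $\Lambda^{2i-1}<\rho\le\Lambda^{2i+1}$. Let $I_i$ be the integral in (4) over the $i$-th shell, and let $\varepsilon_i$ be the minimum of $\varepsilon$ there.

We have $\sum I_i<\infty$. We also have $\sum\varepsilon_i^2=\infty$, because $\varepsilon$ is eventually monotone and $\int\varepsilon^2d\log\rho^2=\log Y$ diverges. Thus $\liminf I_i/\varepsilon_i^2=0$. Letting $\Lambda$ grow, we find radii $R_j>j^2$ with
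$$
\int_{R_j/j<\rho<jR_j}\rho^{-n}\,\frac{\delta^2}{\varepsilon^2}\,dM\longrightarrow0. \tag{6}
$$

By (5) and (6), the cycles $R_j^{-1}L$ have locally bounded Euclidean mass in $\mathbf C^n\setminus0$. Moreover, this mass differs from the integral of $\mathrm{Re}\,\Omega$ by an amount tending to zero. A subsequence therefore converges to an integral cycle $C$ calibrated by $\mathrm{Re}\,\Omega$ in flat space.

The last inequality in (5), together with (6) and the Cauchy–Schwarz inequality, gives $E\wedge C=0$. So $C$ is a cone. Integrating $\mathrm{Re}\,\Omega$ over a shell shows that its density is $D(L)$. A nonzero minimal integral cone has density at least one. This proves Theorem 2 except for its last sentence.

## 4 Reduction to Two Dimensions

A $G$-equivariant map $F:\mathbf R^n\to\mathbf C^n$ has the form
$$
F(x,rv)=(w(x,r),\,\zeta(x,r)v),\qquad v\in S^{m-1}.
$$
Here $w$ is even and $\zeta$ is odd in $r$, and $x\to-x$ sends $(w,\zeta)$ to $(-\bar w,\bar\zeta)$. We call the surface $(w,\zeta):\mathbf R^2\to\mathbf C^2$ the *profile* $\Sigma$. We call the line $r=0$ its *axis*, and write $\Sigma^+$ for the half $r>0$. As in Ref. [12], the equations (1) become
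$$
\omega=0,\qquad\chi:=\mathrm{Im}\left(\zeta^{m-1}dw\wedge d\zeta\right)=0 .
$$

Call a real 2-plane *special* if both forms vanish on it. Where $\zeta\ne0$, we have $\omega\wedge\chi=0$, while $\omega^2$ and $\chi^2$ are positive. So every nontrivial combination of $\omega$ and $\chi$ is nondegenerate. Each vector $U\neq0$ then lies in exactly one special plane, namely $\ker\iota_U\omega\cap\ker\iota_U\chi$. Thus two special planes are either equal or transverse.

Where $w\zeta\neq0$, put $\alpha=\arg w$, $\beta=\arg\zeta$ and $\tau=\log|\zeta/w|$. Define
$$
\psi=\alpha-\beta,\quad \Theta=\alpha+m\beta,\quad N=\rho^n\sin\Theta,\quad \mu=K'\left(|\zeta|^2-m|w|^2\right),\quad \nu=\mathrm{Re}(w\zeta^m).
$$
Let $X$ generate the rotation $(e^{-imt}w,e^{it}\zeta)$. Direct calculation gives
$$
\iota_X\omega=-\tfrac12d\mu,\qquad \iota_X\chi=-d\nu,
$$
$$
2n\,\omega=dY\wedge d\Theta-d\mu\wedge d\psi,\qquad n\chi=\frac{|w||\zeta|^m}{\rho^n}\,dN\wedge d\tau-d\nu\wedge d\psi .
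$$

Set $\pi_1=(\mu,\nu)$, $\pi_2=(\psi,N)$ and $V_i=\ker d\pi_i$. The first line shows that $V_1$ is the special plane containing $X$. The second shows that $V_2$ is special, because $dN$ is a nontrivial combination of $dY$ and $d\Theta$. Since $d\psi(X)=-n$, the planes $V_1$ and $V_2$ are transverse. We also conclude:
$$
\text{on a special plane, each } d\pi_i\text{ is either zero or an isomorphism.} \tag{7}
$$
The fibres of $\pi_1$ are U(1)-invariant branes of the type in Ref. [10]. Those of $\pi_2$ are the rotated SO($n$)-invariant necks of Ref. [9]. We shall control the hairpin by showing that it meets each fibre of either family at most once.

Let $\mathcal S$ be the closed set of points $(w,\zeta v)$ with $\zeta=0$ or $|\arg\zeta|\le\pi/2n$. Let $P_t=e^{-imt}\mathbf R\times e^{it}\mathbf R^m$.

**Lemma 1.** *An O($m$)-invariant special Lagrangian integral cone of flat space that is supported in $\mathcal S$ is a finite sum of planes $P_t$ with $|t|\le\pi/2n$.*

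*Proof.* The set $\zeta=0$ carries no mass, because $\Omega$ vanishes on it. Elsewhere the cone reduces to an integral 1-cycle in $S^3\setminus\{\zeta=0\}$, tangent to the special plane that contains $E$. This cycle is a sum of complete orbits of
$$
\dot w=\bar\zeta^{\,m},\qquad\dot\zeta=-\bar w\,\bar\zeta^{\,m-1}
$$
(compare Ref. [18]). Along an orbit, $s=\mathrm{Im}(w\zeta^m)$ is constant and $\dot\beta=s/|\zeta|^2$.

If $s\ne0$, the orbit stays away from $\zeta=0$ and $\beta$ is unbounded, so the orbit leaves $\mathcal S$. If $s=0$, the orbit generates a plane $P_t$. The sum is finite because the mass is locally finite. ∎

By (2), the cone of a hairpin lies in $\mathcal S$ and satisfies $\mathrm{Im}(w\bar\zeta)\ge0$. On $P_t$ we have $\mathrm{Im}(w\bar\zeta)=-xr\sin nt$, which takes both signs unless $t=0$. Since $D\le1$, the cone is $\mathbf R^n$ with multiplicity one. This completes the proof of Theorem 2.

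## 5 Metrics with a Flat End

In this section $K'$ is constant outside a ball. We write $\xi=(x,rv)$ and $R=|\xi|$. An A-brane is *admissible* if it is the image of a proper $G$-equivariant embedding $F$ of $\mathbf R^n$ such that, for large $R$,
$$
F(\xi)=\xi+i\nabla u,\qquad u=ax+O(R^{-1/2}),\qquad a>0. \tag{8}
$$
Each derivative of the error is required to gain a factor $R^{-1}$. An admissible brane has $D=1$. By symmetry $F(0)=p_c$ for some real $c$.

**Lemma 2.** *An admissible brane has the following properties.*

(a) *The functions $w$ and $\zeta/r$ vanish nowhere, and $c>0$.*

(b) *The maps $\pi_1$ and $\pi_2$ are injective local diffeomorphisms on $\Sigma^+$.*

(c) *$0<\psi<\pi$, $|\beta|\le\pi/2n$ and $N\ge c^n$.*

(d) *At points of the axis the tangent plane is $P_\beta$, and $\mathrm{Re}\,w$ increases strictly along the axis.*

*Proof.* Put $H=K'w\bar\zeta$. From (8),
$$
\frac{H}{K'r}=x+ia+O(R^{-3/2}),\qquad \frac{\nu}{r^m}=x+O(R^{-3/2}),\qquad\frac{\mu}{K'}=r^2-mx^2+O(1), \tag{9}
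$$
with the corresponding estimates for derivatives.

*Step 1: the angles.* By (3), the function $\mathrm{Im}(K'z_1\bar z_2)=(\xi_2/r)\,\mathrm{Im}H$ is $\Delta_\Phi$-harmonic. On the half-space $\xi_2>0$ it has zero boundary values and is positive far out. The maximum principle and Hopf's lemma give $\mathrm{Im}H/r>0$ everywhere, including the axis.

Thus $w$ and $\zeta/r$ never vanish. On the line $x=0$, both $w/i$ and $\zeta/r$ are real. They are positive at infinity, hence on the whole line. This proves (a).

The angles $\alpha=\arg w$ and $\beta=\arg(\zeta/r)$ are now smooth on $\mathbf R^2$. We normalize them by $\alpha=\pi/2$ and $\beta=0$ on $x=0$. Then $0<\psi<\pi$.

*Step 2: no critical points.* We use the classical nodal argument of Radó and Kneser. Let $h$ be either $\mu-\mu_0$ or $\mathrm{Im}(e^{-i\psi_0}H)$ with $0<\psi_0<\pi$.

Every component of $\{h\ne0\}$ in $\Sigma^+$ is unbounded. This follows from (3) and the maximum principle, applied to $h$ in the first case and to $h\xi_2/r$ in the second. By (9), $h$ changes sign on a large semicircle exactly twice in the first case and exactly once in the second. So there are at most three components in the first case and exactly two in the second.

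On $\Sigma^+$ the function $h$ solves a linear elliptic equation in two variables. A zero with $dh=0$ would be surrounded by at least four sectors of alternating sign [19]. Four consecutive sectors lie in four different components, since a path joining two sectors of equal sign would enclose a bounded component. This exceeds our count.

Hence $d\mu$ and $d\psi$ never vanish on $\Sigma^+$. By (7), $\pi_1$ and $\pi_2$ are local diffeomorphisms.

*Step 3: injectivity.* A level set of $\psi$ in $\Sigma^+$ is a smooth curve with only two complementary components, so it is connected. The function $N$ is strictly monotone along it. Thus $\pi_2$ is injective.

On the quadrant $Q=\{x>0,\,r>0\}$, the function $\nu$ has zero boundary values and no critical points. It is positive far out, by (9) and its oddness in $x$. So $\nu>0$ on $Q$.

By (9), the map $\pi_1:Q\to\{\nu>0\}$ is proper. It is therefore a covering of a half-plane, hence a diffeomorphism. The other quadrant follows by reflection. On $x=0$ we have $\nu=0$ and $\partial_x\mu=0$, so $\mu$ is strictly monotone in $r>0$. This proves (b).

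*Step 4: the inequalities.* The level set $\psi=\pi/2$ in $\Sigma^+$ is the line $x=0$. Also $\cos\Theta>0$ on $Q$, and $\Theta=\pi/2$ on $x=0$. Hence
$$
0<\psi\le\pi/2,\qquad|\Theta|\le\pi/2\qquad(x\ge0). \tag{10}
$$

Along the axis, $\psi$ tends to $\pi$ as $x\to-\infty$ and to $0$ as $x\to+\infty$. It is nonincreasing. Otherwise some $\psi-\psi_0$ would have signs $+,-,+,-$ at four consecutive points, and the two connected sets $\{\pm(\psi-\psi_0)>0\}$ would have to cross.

On the axis, (1) says that $w_xe^{im\beta}$ is real. It is nonzero, and positive by (8). So the tangent plane is $P_\beta$, and $dw/w=e^{-i\Theta}d\sigma$ with $d\sigma=|dw/w|$. This means $d\log\rho=\cos\Theta\,d\sigma$ and $d\alpha=-\sin\Theta\,d\sigma$. Using $\Theta=n\alpha-m\psi$, we obtain
$$
dN=-m\rho^n\cos\Theta\,d\psi\ge0\qquad(x\ge0,\ r=0).
$$
Since $N$ is even in $x$, we have $N\ge c^n$ on the axis.

Far out, $\sin\psi\ge a/2R$ and $\Theta-\psi=n\beta=O(R^{-5/2})$, so $N\to\infty$. Since $N$ has no critical points in $\Sigma^+$, its minimum lies on the axis. Thus $N\ge c^n$ everywhere.

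Now (10) improves to $0<\Theta\le\pi/2$, so $n|\beta|=|\Theta-\psi|\le\pi/2$. This proves (c). Finally $m|\beta|<\pi/2$ gives $\mathrm{Re}\,w_x>0$ on the axis, which proves (d). ∎

## 6 Hairpins in Generalized Metrics

The estimates of Lemma 2 do not depend on the metric or on the position of its flat end. This lets us pass to limits.

**Lemma 3.** *Let $g_j$ be U($n$)-invariant Kähler metrics with flat ends, converging smoothly on compact sets to a Kähler metric $g$. Let $L_j$ be admissible for $g_j$, with the same turning point $p_c$. Then a subsequence converges smoothly on compact sets, and the component of the limit through $p_c$ is a hairpin for $g$.*

*Proof.* By (4), $M_j(R)\le b_nR^n$. So a subsequence converges to an integral cycle $T$ calibrated by $\mathrm{Re}\,\Omega$. The mass measures converge, since they are given by $\mathrm{Re}\,\Omega$. The supports converge locally in the Hausdorff sense, by the local monotonicity formula for minimal submanifolds.

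The support of $T$ lies in $\mathcal S\cap\{\rho\ge c\}$. Let $p=(w_0,\zeta_0v)$ be a point of it. We show that every tangent cone at $p$ is a plane of multiplicity one.

*Case 1: $w_0=0$.* Then $\zeta_0\neq0$. Near $p$, the bound $N\ge c^n$ gives $\sin\Theta\ge\eta>0$. A tangent cone therefore lies in
$$
\mathrm{Im}\left(e^{im\arg\zeta_0}z_1\right)\ge\eta|z_1| .
$$
A linear function has mean zero on the link of a minimal cone, so the cone lies in $\{z_1=0\}$. But $\Omega$ vanishes there. This case does not occur.

*Case 2: $\zeta_0=0$.* The metric at $p$ becomes Euclidean after real rescalings of $w$ and $\zeta$, which preserve $\mathcal S$ and each $P_t$. By Lemma 1 a tangent cone is $\sum k_tP_t$, with positive integers $k_t$. The projection $\mathrm{Re}:P_t\to\mathbf R^n$ has determinant $\cos(mt)\cos^mt>0$.

Take a box $|\mathrm{Re}(z-p)|<\sigma$, $|\mathrm{Im}(z-p)|<B\sigma$. Choose $B$ large, then $\sigma$ small, then $j$ large. The part of $L_j$ in the box projects properly onto the real ball, with degree $\sum k_t$.

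Now count the preimages of the centre $(\mathrm{Re}\,w_0,0)$. They lie on the axis, because $\mathrm{Re}\,\zeta>0$ on $\Sigma_j^+$. By Lemma 2(d) there is at most one, and it is a regular point. Hence $\sum k_t=1$.

*Case 3: $w_0\zeta_0\ne0$.* Near $p$, the cycle $T$ is the product of $S^{m-1}$ with the limit of the surfaces $\Sigma_j^+$. Consider a tangent cone of this limit at $q=(w_0,\zeta_0)$. It is almost everywhere tangent to the special plane containing its radial vector. So it is a finite sum $\sum k_\ell\,\ell$ of special planes.

For small $\sigma$ and then large $j$, the surface $\Sigma_j^+$ is close to this cone at scale $\sigma$. Let $S_\sigma$ be the circle of radius $\sigma$ about $\pi_1(q)$. If $\ell\ne V_1$, the part of $\Sigma_j^+$ near $\ell$ covers a neighbourhood of $S_\sigma$ under $\pi_1$, with degree $\pm k_\ell$. The same reasoning applies to $\pi_2$. Both maps are injective, so
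$$
\sum_{\ell\ne V_1}k_\ell\le1,\qquad\sum_{\ell\ne V_2}k_\ell\le1 .
$$
The only possibility other than a single plane of multiplicity one is $V_1+V_2$.

Suppose this occurs. Then $\pi_1^{-1}(S_\sigma)\cap\Sigma_j^+$ is a Jordan curve near $V_2$, on which $\psi-\psi(q)=o(\sigma)$. It bounds a disc in $\Sigma_j^+$, which $\pi_1$ maps onto the inside of $S_\sigma$. Since $\psi$ has no critical points, $\psi-\psi(q)=o(\sigma)$ on the whole disc.

On the other hand, $d\psi\neq0$ on $V_1$. So $\Sigma_j^+$ has a point near $V_1$ at which $|\psi-\psi(q)|$ is of order $\sigma$ while $\pi_1-\pi_1(q)=o(\sigma)$. By injectivity of $\pi_1$ this point lies in the disc, a contradiction.

Allard's theorem now shows that $T$ is smooth and embedded, and that the convergence is smooth and one-sheeted. Let $L$ be the component through $p_c$. It is $G$-invariant. It inherits properties 2–4 of Theorem 1 from Lemma 2, the mass bound and Case 1.

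It remains to determine the topology. The profile $\Sigma=L\cap\mathbf C^2$ is connected, because its quotient by $\zeta\to-\zeta$ is connected and this involution has a fixed point.

For a regular value $R>c$, the component of $\Sigma\cap\{\rho\le R\}$ through $p_c$ is diffeomorphic to the corresponding domain in $\Sigma_j\cong\mathbf R^2$ for large $j$. That domain has no holes, since $\Delta_\Phi Y=2n$ forbids local maxima of $\rho$. So $\Sigma$ is noncompact and simply connected.

Uniformize $\Sigma$ by the disc or the plane, with $p_c$ at the origin. The two involutions become reflections in perpendicular lines. After a radial reparametrization we obtain coordinates $(x,r)\in\mathbf R^2$ as in section 4. The map $(x,rv)\mapsto(w,\zeta v)$ is then the required embedding. ∎

*Proof of Theorem 1.* First suppose that $K'$ equals a constant $k_0$ outside a ball. Consider the Kähler potentials
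$$
K_t=(1-t)k_0\rho^2+tK,\qquad 0\le t\le1 .
$$
Let $I$ be the set of $t$ for which there is an admissible brane with turning point $p_c$. The plane $\mathbf R^n+p_c$ shows that $0\in I$. The set $I$ is open by appendix A.1. It is closed by Lemma 3 and appendix A.2. Hence $1\in I$.

For a general $K$, choose smooth functions $Y_j$ with $Y_j'>0$ that equal $Y$ for $\rho\le j$ and are proportional to $\rho^2$ for large $\rho$. They define metrics with flat ends converging to $g$. Each has an admissible brane with turning point $p_c$, and Lemma 3 gives the hairpin $L_c$. ∎

## 7 D-branes in 4-dim Target Space

We now prove Theorem 3. In flat space it follows from the fact that these branes are algebraic curves [20]. For curved metrics we argue by averaging over SU(2).

For $n=2$, the forms $\omega$, $\mathrm{Re}\,\Omega$ and $\mathrm{Im}\,\Omega$ are orthogonal and self-dual. The special planes are the complex lines of the almost complex structure defined by $g$ and $\mathrm{Re}\,\Omega$. So A-branes are pseudoholomorphic curves. Two such curves without a common open piece have isolated intersections of positive index, and the index is at least two at a tangency [13, 21].

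A special Lagrangian cone in flat $\mathbf C^2$ is a sum of special planes. By Theorem 2, every finite density is therefore an integer.

Let $L$ and $L'$ have densities $d$ and $d'$. Choose a sequence $R_j$ satisfying (6) for their union, and let $C,C'$ be the limit cones. By slicing, we may multiply the $R_j$ by a generic constant and pass to a subsequence so that the curves
$$
\Gamma_j=R_j^{-1}L\cap S^3,\qquad \Gamma_j'=R_j^{-1}L'\cap S^3
$$
converge as currents to the links $\Gamma,\Gamma'$ of the cones.

The group SU(2) preserves (1). For almost every $U\in\mathrm{SU}(2)$ the curves $\Gamma_j$ and $U\Gamma_j'$ are disjoint. The number of intersections of $L$ and $UL'$ in $\{\rho<R_j\}$ is then the linking number $\mathrm{lk}(\Gamma_j,U\Gamma_j')$.

Let $\varphi\ge0$ be a smooth function on SU(2) with integral one. Since SU(2) is transitive on $S^3$, the averaged current $\int\varphi(U)\,U\Gamma_j'\,dU$ is a smooth closed 2-form $\eta_j$. These forms converge smoothly, and so do their coexact primitives $d^{-1}\eta_j$. Therefore
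$$
\int\varphi\;\mathrm{lk}(\Gamma_j,U\Gamma_j')\,dU=\int_{\Gamma_j}d^{-1}\eta_j\;\longrightarrow\;\int\varphi\;\mathrm{lk}(\Gamma,U\Gamma')\,dU=dd' .
$$
The last equality holds because distinct special planes meet once, positively.

The function $\varphi$ is arbitrary. By monotone convergence, $L$ and $UL'$ have exactly $dd'$ intersections for almost every $U$. Any finite set of isolated intersections of $L$ and $L'$ persists, with its total index, for $U$ near the identity. This proves the bound $dd'$.

Finally let $D(L)=1$. Then $L$ is connected, by Theorem 2. If $0\in L$, the ratio $M(R)/b_2R^2$ has limit at least one as $R\to0$. By (4), $\delta\equiv0$. So $L$ is a smooth cone, that is, an SU(2) image of $\mathbf R^2$.

Otherwise let $p$ minimize $\rho$ on $L$, and put $c=|p|$. After an SU(2) rotation, $p=p_c$. The vector $E$ is normal at this point to both $L$ and $L_c$. Both tangent planes contain $JE$, so they coincide. Two branes of density one cannot have an isolated intersection of index at least two. Hence they share an open piece, and $L=L_c$ by unique continuation. The same argument shows that $L_c$ is unique. ∎

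## 8 Conclusions

We have shown that the hairpin D1-branes of the 2-dim black hole extend to every U($n$)-invariant Kähler target $\mathbf C^n$. In the conformal background they solve the brane equation with the dilaton included. After U($n$) rotations, every point other than the tip is the turning point of such a brane. This gives, at the level of the sigma model, a family of the noncompact branes anticipated in Ref. [7]. They attain the sharp bound $D\ge1$, and for $n=2$ we have found all branes that attain it.

For $n\ge3$ we have not proved uniqueness. The approach to $\mathbf R^n$ at infinity has been established along a sequence of scales, without a rate. Theorem 1 is unaffected by U($n$)-invariant corrections to the Kähler potential, but we have not treated higher-order corrections to the brane equation itself.

## Appendix A: Analysis on a Flat End

Call a function *symmetric* if it is O($m$)-invariant and odd in $x$. Symmetric homogeneous harmonic functions on $\mathbf R^n\setminus0$ have the degrees
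$$
1,3,5,\dots\qquad\text{and}\qquad1-n,\,-1-n,\dots \tag{11}
$$
Let $C^{l,\theta}_\gamma$ be the weighted Hölder space of symmetric functions of growth $R^\gamma$.

We use the standard theory of elliptic operators that approach the flat Laplacian in scale-invariant norms [22]. Such an operator is Fredholm from $C^{2,\theta}_\gamma$ to $C^{0,\theta}_{\gamma-2}$ when $\gamma$ is not in (11). In the self-adjoint case, its cokernel is its kernel in weight $2-n-\gamma$. The growth rate of a solution can be lowered across any interval that avoids (11), as far as the source term allows. For the flat Laplacian, crossing a degree in (11) produces the corresponding harmonic term.

### A.1 Deformation of admissible branes

Let $L$ be admissible for $K_{t_0}$. The map $z\mapsto\sqrt{K_t'}\,z$ pulls the flat symplectic form back to $\omega_t$. Composing one such map with the inverse of another gives $G$-equivariant symplectomorphisms $\Psi_t:(\mathbf C^n,\omega_{t_0})\to(\mathbf C^n,\omega_t)$. They equal the identity outside a ball.

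Choose an equivariant Weinstein neighbourhood of $L$ in which, far out, the graph of $df$ is obtained by replacing $u$ with $u+f$. For symmetric $f$, the submanifold $\Psi_t(\mathrm{graph}\,df)$ is Lagrangian and $G$-invariant. Let $\mathcal P(t,f)$ be the pullback of $\mathrm{Im}\,\Omega$ from it, divided by $dM$.

Far out, $\mathcal P$ depends on $f$ only through its Hessian. So, for small $f$, it is a smooth map
$$
C^{2,\theta}_{-1/2}\oplus\mathbf Rx\longrightarrow C^{0,\theta}_{-5/2} .
$$
Its linearization is $\pm\Delta_\Phi$, because $\iota_{J\nabla f}\mathrm{Im}\,\Omega=\iota_{\nabla f}\mathrm{Re}\,\Omega$.

On $C^{2,\theta}_{-1/2}$ this operator is injective by the maximum principle. An element of the cokernel has weight $5/2-n$, which lies in $(1-n,1)$. It therefore decays, and so it vanishes as well. Thus $\Delta_\Phi$ is an isomorphism on $C^{2,\theta}_{-1/2}$. Its kernel on the enlarged space is spanned by a function $h=x+O(R^{-1/2})$.

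The maximum principle gives $h>0$ for $x>0$, and Hopf's lemma gives $\partial_xh(0)>0$. So this zero mode moves the turning point to first order. The equation $\mathcal P=0$, together with the condition that the turning point stay at $p_c$, therefore has an invertible linearization.

The implicit function theorem gives solutions for $t$ near $t_0$. They satisfy (8) by elliptic regularity, and $a$ remains positive.

### A.2 Hairpins on a flat end are admissible

Let $L$ be a hairpin for a metric with a flat end. Since $\varepsilon=1$ far out, the argument of section 3 applies to every sequence of radii. By section 4, $R^{-1}L\to\mathbf R^n$ with multiplicity one.

By Allard's theorem, outside a compact set $L$ is the graph of a closed 1-form whose scale-invariant norms tend to zero. This form is exact; for $n=2$, its period vanishes by the reflection $\xi_2\to-\xi_2$. So it equals $du$, where $u=o(R^2)$ is symmetric and
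$$
\mathrm{Im}\det\left(1+i\nabla^2u\right)=0 .
$$

This equation can be written as $a^{ij}u_{ij}=0$ with $a^{ij}\to\delta^{ij}$, and the operator preserves the symmetry. No degree in (11) lies in $(1,3)$, so $u=O(R^{9/8})$. The equation then gives
$$
\Delta u=O\left(|\nabla^2u|^3\right)=O(R^{-21/8}).
$$
The only degree in $[-1/2,\,9/8]$ is $1$. Hence $u=ax+O(R^{-1/2})$, with the corresponding estimates for derivatives.

The inequality $\mathrm{Im}(w\bar\zeta)\ge0$ and (9) give $a\ge0$. If $a=0$, the $\Delta_\Phi$-harmonic function $\mathrm{Im}(K'z_1\bar z_2)$ would decay, and so it would vanish identically. But its differential at $p_c$ is nonzero on the tangent plane $\mathbf R^n$. Hence $a>0$.

The rest of the profile is a disc with two reflections, so the equivariant parametrization can be chosen to agree with the graph coordinates far out. Thus $L$ is admissible.

## References

[1] A. Fotopoulos, *Semiclassical description of D-branes in SL(2)/U(1) gauged WZW model*, hep-th/0304015.

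[2] S. Ribault and V. Schomerus, *Branes in the 2D black hole*, hep-th/0310024.

[3] S. Lukyanov, E. Vitchev and A. Zamolodchikov, *Integrable model of boundary interaction: the paperclip*, hep-th/0312168.

[4] E. Kiritsis, C. Kounnas and D. Lüst, *A large class of new gravitational and axionic backgrounds for four-dimensional superstrings*, hep-th/9308124.

[5] H.-D. Cao, *Existence of gradient Kähler–Ricci solitons*, in *Elliptic and Parabolic Methods in Geometry*, A K Peters (1996).

[6] K. Hori and A. Kapustin, *Duality of the fermionic 2d black hole and N=2 Liouville theory as mirror symmetry*, hep-th/0104202; *Worldsheet descriptions of wrapped NS five-branes*, hep-th/0203147.

[7] N. Nakayama and K. Sugiyama, *N=2 supersymmetric sigma models and D-branes*, hep-th/0404227.

[8] W.-B. Su, *f-minimal Lagrangian submanifolds in Kähler manifolds with real holomorphy potentials*, arXiv:1901.00259.

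[9] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982) 47.

[10] M. Gross, *Examples of special Lagrangian fibrations*, math/0012002.

[11] H. Nakahara, *Special Lagrangian submanifolds in $\mathbf C^n$ with flat and Fubini–Study metrics*, arXiv:1308.0719.

[12] R. Bryant, *SO(n)-invariant special Lagrangian submanifolds of $\mathbf C^{n+1}$ with fixed loci*, math/0402201.

[13] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985) 307.

[14] D. Joyce, *U(1)-invariant special Lagrangian 3-folds I. Nonsingular solutions*, math/0111324.

[15] H. Ooguri, Y. Oz and Z. Yin, *D-branes on Calabi–Yau spaces and their mirrors*, hep-th/9606112.

[16] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University (1983); W. Allard, Ann. of Math. 95 (1972) 417.

[17] M. Haskins and T. Pacini, *Obstructions to special Lagrangian desingularizations and the Lagrangian prescribed boundary problem*, math/0609352.

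[18] I. Castro and F. Urbano, *On a new construction of special Lagrangian immersions in complex Euclidean space*, math/0403108.

[19] P. Hartman and A. Wintner, Amer. J. Math. 75 (1953) 449.

[20] B. Lambert, J. Lotay and F. Schulze, *Ancient solutions in Lagrangian mean curvature flow*, arXiv:1901.05383.

[21] M. Micallef and B. White, Ann. of Math. 141 (1995) 35.

[22] R. Lockhart and R. McOwen, Ann. Scuola Norm. Sup. Pisa 12 (1985) 409; R. Bartnik, Comm. Pure Appl. Math. 39 (1986) 661; S. Marshall, *Deformations of special Lagrangian submanifolds*, D.Phil. thesis, Oxford (2002).
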